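\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.12in]{geometry}

\numberwithin{equation}{section}

\title[Linearly repetitive substitution patterns]{When is a substitution pattern linearly repetitive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{infmain}{Informal statement of Theorem \ref{thm:main}}
\newtheorem*{infcomp}{Informal statement of Theorem \ref{thm:complexity}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
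\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\tot}{\mathbb E}
\newcommand{\phy}{\mathbb E_\vee}
\newcommand{\intl}{\mathbb E_<}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ann}{\mathscr A}
\newcommand{\ns}{\mathscr N}
\newcommand{\types}{\mathscr X}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\begin{abstract}
A repetitive substitution pattern is linearly repetitive if its inflation is a similarity. It is also linearly repetitive, whatever its inflation, if it is a Euclidean cut and project set with polytopal window. We prove that there is no third possibility when the inflation is diagonalisable and its eigenvalues are conjugate, non-degenerate, hyperbolic units of equal multiplicity. If these eigenvalues do not all have the same modulus, then linear repetitivity, complexity $O(r^d)$ and being a polytopal cut and project set (up to mutual local derivation) are equivalent. No Pisot, Meyer or spectral property is assumed. We also show that the classical upper bound for the complexity exponent is attained by every non-Pisot pattern in this class and, when the eigenvalues are simple, by every pattern that is not a cut and project set.
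\end{abstract}

\maketitle

\section{Introduction}

Two basic measures of the order in a tiling or Delone set of $\R^d$ are its \emph{complexity} $p(r)$, the number of its patches of radius $r$ up to translation, and the distance one has to travel to find a given such patch. If this distance is $O(r)$, the pattern is \emph{linearly repetitive}. Lagarias and Pleasants \cite{LP03} proposed this property as a definition of perfect aperiodic order. It implies that $p(r)=O(r^d)$ \cite{Len04}.

For cut and project sets with polytopal windows both quantities are well understood. The growth of $p(r)$ is given by a rank formula, and linear repetitivity amounts to low complexity together with a Diophantine condition \cite{Jul10,KW21,KW22,Wal24}. For substitution patterns the picture is complete when the inflation $L$ is a similarity, since these are always linearly repetitive \cite{Sol98}. For a general expansion there is an upper bound, due to Hansen and Robinson (see \cite{Rob04}):
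\begin{equation}\label{eq:upper}
p(r)\le Cr^{\alpha},\qquad \alpha=\frac{\log|\det L|}{\log\lambda},
\end{equation}
where $\lambda$ is the least modulus of an eigenvalue of $L$. We have $\alpha>d$ as soon as two eigenvalues have different moduli, in which case we call $L$ \emph{anisotropic}. This is the usual situation for an inflation that comes from a hyperbolic integer matrix with several expanding directions. To our knowledge there has been no general criterion for when \eqref{eq:upper} is sharp, or for when such a pattern is linearly repetitive.

Harriss, Koivusalo and Walton \cite{HKW25} recently determined which Euclidean cut and project sets are substitutional. In the polytopal case they found that these sets are linearly repetitive even when $L$ is anisotropic. The opposite problem, of recognising the cut and project sets among all substitution patterns, is the subject of the Pisot conjecture and its relatives. Here we show that, for a natural class of anisotropic inflations, it is enough to count patches in order to recognise the polytopal ones.

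We work with the inflations studied by Lee and Solomyak \cite{LS12}: they are diagonalisable, and their eigenvalues are Galois conjugates with a common multiplicity $m$. We ask that these numbers be units with no conjugate on the unit circle, which by \cite{HKW25} is necessary for a Euclidean cut and project description, and we exclude a degeneracy involving roots of unity. Such inflations will be called \emph{admissible}; see Definition \ref{def:admissible}.

\begin{infmain}
For a substitution pattern with an admissible, anisotropic inflation, the following are equivalent:
\begin{enumerate}
\item up to mutual local derivation, it is a Euclidean cut and project set with polytopal window;
\item it is linearly repetitive;
\item $p(r)=O(r^d)$, even just along a sequence of radii.
\end{enumerate}
\end{infmain}

The implication from (1) to (2) is that of \cite{HKW25}. The content of the theorem is that a bound on the number of patches produces the Pisot property, then pure point diffraction and a window, and finally flat faces for that window. Our second result gives the first two of these steps in a quantitative form.

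\begin{infcomp}
Let the inflation be admissible. If its eigenvalues do not form a Pisot family, then $p(r)=r^{\alpha+o(1)}$. If they do, but the pattern is not a cut and project set, then $p(r)\ge cr^{d+(\alpha-d)/m}$.
\end{infcomp}

In particular, when the eigenvalues are simple, any improvement of the exponent in \eqref{eq:upper} forces the pattern to be a cut and project set. Earlier criteria for such a description are phrased in terms of coincidences or of the dynamical spectrum \cite{Sol97,BSW13,LAL20}. Our results have something of the character of Cobham's theorem for tilings \cite{CD08}, where two independent self-similarities force periodicity. Here there is one inflation, and the part of the second is played by a growth condition on round balls. They also complement the theorems of Bowen \cite{Bow78} and Cawley \cite{Caw91}, who derived arithmetic restrictions from the smoothness of a Markov partition. For us, flatness of the boundary is a conclusion.

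The proofs start from the observation that a round ball, seen at the scale of high order supertiles, is a thin slab along the most weakly expanded subspace $V$. So we need to understand pairs of tilings that agree along $V$. For this we use the geometric realisation of the hull in a torus, due in this generality to Barge and Gambaudo \cite{BG14}, and dense eventual coincidence, as used by Barge, \v{S}timac and Williams \cite{BSW13} following \cite{Sol97}. In the non-Pisot case, such a pair would make the image of the hull in the torus invariant under a translation, which is impossible. In the Pisot case, such pairs give internal directions along which the tiling can be rearranged while keeping dense coincidences, and enough of these directions yield a window. To see that the window is polytopal, we use Dirichlet's unit theorem to bring every small piece of its boundary into a single cell of the internal space. Low complexity forces many of these pieces to coincide there, and anisotropy then lines them up along finitely many hyperplanes.

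\subsection*{How to read this article}
Section \ref{sec:setup} fixes definitions and lists the results we quote. The theorems, their corollaries and some examples are in Section \ref{sec:results}. Section \ref{sec:tools} lifts a substitution tiling to a total space, and Sections \ref{sec:nonpisot} and \ref{sec:pisot} use this to prove the two halves of Theorem \ref{thm:complexity}. Section \ref{sec:windows} treats windows. It depends only on Section \ref{sec:setup} and Subsection \ref{sec:scales}.

\section{Set-up, notation and known results}\label{sec:setup}

\subsection{Patterns}
Let $\phy\cong\R^d$. A \textbf{pattern} is a Delone multiset or a tiling of $\phy$, and all patterns are assumed to be repetitive and of finite local complexity (FLC). See \cite{AOI} for these notions, for the hull of a pattern and for mutual local derivability (MLD). In any Euclidean space, $B_r$ denotes the open ball of radius $r$ about the origin. Two tilings \textbf{agree} on a set if the same tiles meet that set in both. The letters $c$ and $C$ stand for positive constants that may change from line to line.

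The \textbf{complexity} $p(r)$ is the number of patches of radius $r$, up to translation, centred at points of the pattern (for a tiling, at marked points of tiles). If two patterns are MLD, then $p_1(r)\le Cp_2(r+C)$ and vice versa. A pattern is \textbf{linearly repetitive} if, for all $r\ge1$, each of its patches of radius $r$ occurs in every ball of radius $Cr$. This is an MLD invariant too.

\begin{definition}[\cite{HKW25}]
Let $L\colon\phy\to\phy$ be an expansive linear map. A pattern $\cP$ is \textbf{$L$-sub} if it is locally derivable from $L\cP'$ for some $\cP'$ in its hull.
\end{definition}

This property is MLD invariant, and it holds for the FLC tilings generated by a primitive substitution rule with inflation $L$.

\subsection{Admissible inflations}

\begin{definition}\label{def:admissible}
An expansive map $L$ is \textbf{admissible} if it is diagonalisable over $\C$ and there is a monic irreducible $f\in\Z[x]$ such that:
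\begin{enumerate}
\item all eigenvalues of $L$ are roots of $f$, and they have the same multiplicity $m$;
\item $f(0)=\pm1$, and $f$ has no root of modulus $1$;
\item no quotient of two distinct roots of $f$ is a root of unity.
\end{enumerate}
It is of \textbf{Pisot type} if every root of $f$ outside the unit circle is an eigenvalue of $L$. It is \textbf{anisotropic} if its eigenvalues do not all have the same modulus. We write $\lambda$ for the least modulus of an eigenvalue, and put
\[
D\coloneqq|\det L|,\qquad \alpha\coloneqq\log D/\log\lambda .
\]
\end{definition}

By (3), none of these properties, nor the numbers $m$ and $\alpha$, change when $L$ is replaced by a power. If $L$ is admissible then every $L$-sub pattern is non-periodic. Indeed, its periods form a discrete group that $L$ maps into itself. If this group were non-trivial, the characteristic polynomial of $L$ on its span would be a power of $f$, whereas $f$ has a root inside the unit circle.

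\subsection{Euclidean cut and project sets}
We use the notation of \cite{HKW25}. A \textbf{scheme} $\cS$ consists of a decomposition $\tot=\phy\oplus\intl$ of a real vector space and a lattice $\Gamma<\tot$, such that both projections $\gamma\mapsto\gamma_\vee$ and $\gamma\mapsto\gamma_<$ are injective on $\Gamma$ and $\Gamma_<$ is dense in $\intl$. The star map is $(\gamma_\vee)^\star=\gamma_<$. A \textbf{window} $W=(W_i)$ is a finite collection of non-empty compact subsets of $\intl$, each the closure of its interior. We write $\partial W=\bigcup_i\partial W_i$. If $z+\Gamma_<$ misses $\partial W$, then the sets $\{x\in\Gamma_\vee\mid z+x^\star\in W_i\}$ form a pattern. Its hull is denoted by $\Omega(\cS,W)$, and we call the elements of this hull \textbf{Euclidean cut and project sets}. The window is \textbf{polytopal} if each $W_i$ is a finite union of convex polytopes, or equivalently if $\partial W$ lies in finitely many affine hyperplanes.

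A window is \textbf{constructable} from $W$ if its components are finite Boolean combinations of $\Gamma_<$-translates of the $W_i$, where one takes the closure of the interior after each operation.

\begin{theorem}[{\cite[Theorems 3.1 and 6.18]{HKW25}}]\label{thm:HKW}
Suppose that $\Omega(\cS,W)$ consists of $L$-sub patterns, with $L$ expansive.
\begin{enumerate}
\item There is a linear map $M=L\oplus A$ of $\phy\oplus\intl$, with $M\Gamma=\Gamma$ and $A$ contractive, such that $A(W)$ and a translate of $W$ are constructable from each other.
\item If $W$ is polytopal, then the patterns are linearly repetitive.
\end{enumerate}
\end{theorem}

\subsection{Self-affine tilings}\label{sec:reduction}
Let $\cP$ be $L$-sub with $L$ admissible. Its hull contains a pattern $\cP_0$ that is locally derivable from $L^n\cP_0$ for some $n\ge1$ \cite[Section 7]{HKW25}. By Solomyak's theorem \cite{Sol07}, $\cP_0$ is MLD to a self-affine tiling whose inflation is a power of $L$. In Sections \ref{sec:tools}--\ref{sec:pisot} we may therefore work with the hull $\Omega$ of a self-affine tiling with inflation $L$. Thus there is a primitive substitution $\sigma$ that dissects the $L$-image of each tile exactly into tiles, and $\sigma(T+y)=\sigma T+Ly$. We use three facts about such tilings.
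\begin{itemize}
\item Since the tilings are non-periodic, $\sigma$ is a homeomorphism of $\Omega$ \cite{Sol98}.
\item There is a unique translation invariant probability measure $\mu$ on $\Omega$ \cite{Sol97}. By uniqueness, $\sigma$ preserves it.
\item The vectors between tiles of equal type lie in a $\Z[L]$-submodule of $\phy$ with $m$ generators. This is the rigidity theorem of Lee and Solomyak \cite[Theorem 3.1 in the arXiv version]{LS12}, which holds for diagonalisable $L$ satisfying Definition \ref{def:admissible}(1).
\end{itemize}

\section{Characterisation of linearly repetitive substitution patterns}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $L$ be admissible and anisotropic, and let $\cP$ be an $L$-sub pattern. The following are equivalent:
\begin{enumerate}
\item $\cP$ is MLD to a Euclidean cut and project set with polytopal window;
\item $\cP$ is linearly repetitive;
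\item $p(r)=O(r^d)$;
\item $\liminf_{r\to\infty}p(r)/r^d<\infty$.
\end{enumerate}
When they hold, $L$ is of Pisot type, $f$ has exactly one root inside the unit circle, and the internal space has dimension $m$.
\end{theorem}

This follows from the next two theorems. The first is proved in Sections \ref{sec:nonpisot} and \ref{sec:pisot}, and the second in Section \ref{sec:windows}.

\begin{theorem}\label{thm:complexity}
Let $L$ be admissible and let $\cP$ be an $L$-sub pattern.
\begin{enumerate}
\item[(a)] If $L$ is not of Pisot type, then $\log p(r)/\log r\to\alpha$ as $r\to\infty$.
\item[(b)] If $L$ is of Pisot type, then either $\cP$ is MLD to a Euclidean cut and project set whose window has boundary of measure zero, or $p(r)\ge cr^{d+(\alpha-d)/m}$ for all $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:windows}
Let $L$ be admissible and anisotropic, and suppose that $\Omega(\cS,W)$ consists of $L$-sub patterns. If $\liminf_{r\to\infty}p(r)/r^d<\infty$, then $W$ is polytopal and $f$ has exactly one root inside the unit circle.
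\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:HKW}(2) shows that (1) implies (2). A non-periodic linearly repetitive pattern satisfies (3) by \cite{Len04}, and (3) implies (4). Assume (4). As $\alpha>d$, Theorem \ref{thm:complexity} shows that $L$ is of Pisot type and that $\cP$ is MLD to a Euclidean cut and project set. That set is again $L$-sub and satisfies (4), so Theorem \ref{thm:windows} gives (1) and the statement about $f$. Finally, $f(M)=0$ and the eigenvalues of $L$ have multiplicity $m$ in $M$, so the one remaining root of $f$ does too.
\end{proof}

Cut and project sets whose window has boundary of measure zero have pure point diffraction \cite{AOI}. So the case $m=1$ of Theorem \ref{thm:complexity} gives the following dichotomy.

\begin{corollary}
Let $L$ be admissible with simple eigenvalues, and let $\cP$ be $L$-sub. Then either $p(r)=r^{\alpha+o(1)}$, or $\cP$ is MLD to a Euclidean cut and project set with pure point diffraction.
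\end{corollary}

In the plane, an admissible anisotropic inflation has two distinct real eigenvalues. Theorem \ref{thm:main} then becomes completely explicit.

\begin{corollary}\label{cor:plane}
Let $d=2$ and let $L$ be admissible and anisotropic. An $L$-sub pattern is linearly repetitive if and only if $f$ is cubic and the pattern is MLD to a $3$-to-$2$ cut and project set whose window components are finite unions of intervals.
\end{corollary}

Julien \cite{Jul17} proved that, for non-periodic patterns with homeomorphic hulls, one is linearly repetitive if and only if the other is. Hence the topology of the hull can force a polytopal window.

\begin{corollary}
Let $L$ be admissible and anisotropic. If the hull of an $L$-sub pattern $\cP$ is homeomorphic to that of a non-periodic self-similar tiling, or of any other non-periodic linearly repetitive pattern, then $\cP$ is MLD to a Euclidean cut and project set with polytopal window.
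\end{corollary}

\begin{example}
The roots of $x^3-3x-1$ are approximately $1.879$, $-1.532$ and $-0.347$. Its companion matrix defines a $3$-to-$2$ scheme with $\alpha\approx2.48$. An interval with endpoints in $\Gamma_<$ gives a substitutional pattern, which is linearly repetitive. By Theorem \ref{thm:windows}, every substitutional window with infinitely many connected components has $p(r)/r^2\to\infty$. Any pattern with this inflation that is not MLD to a cut and project set has $p(r)\asymp r^\alpha$.

The roots of $x^4-x^3-3x^2+x+1$ are approximately $2.095$, $-1.356$, $0.738$ and $-0.477$. The associated $4$-to-$2$ scheme has substitutional windows by \cite[Theorem 3.3]{HKW25}. By Corollary \ref{cor:plane}, no pattern at all with this inflation is linearly repetitive. \hfill$\Diamond$
\end{example}

\begin{remark}
Some hypotheses on $L$ are needed in Theorem \ref{thm:main}.
\begin{itemize}
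\item[(a)] Anisotropy cannot be dropped, since all self-similar tilings are linearly repetitive.
\item[(b)] Nor can conjugacy of the eigenvalues. A product of two one-dimensional self-similar tilings is linearly repetitive, whatever the two factors are.
\item[(c)] Nor can the unit condition. Colour $n\in\Z^2\setminus\{0\}$ by the parity of the largest $j$ with $n\in2^j\Z^2$, and colour the origin as even. This pattern is self-similar with factor $4$, so it is linearly repetitive. It is also invariant under $\mathrm{GL}(2,\Z)$, so it is $L$-sub for $L=4\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose eigenvalues are $6\pm2\sqrt5$. By Theorem \ref{thm:HKW}(1) it has no Euclidean cut and project description.
\end{itemize}
We do not know whether the theorem remains true when $f$ has roots on the unit circle, or when the eigenvalues form several Galois families, each of them anisotropic.
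\end{remark}

\section{Scales, geometric realisation and coincidence}\label{sec:tools}

\subsection{Scales and rational subspaces}\label{sec:scales}
Let $N$ be an invertible linear map of a Euclidean space with $\|N\|<1$, and let $R>0$. The \textbf{scale} of $v\in B_R$ is the least $j\ge1$ with $|N^{-j}v|\ge R$, and the scale of $0$ is $\infty$. So $v$ has scale greater than $n$ exactly when $v\in N^nB_R$. If $v$ has scale $j$, then $N^{-j}v$ lies in the compact \textbf{annulus}
\[
\ann\coloneqq\{w\mid R\le|w|\le R\|N^{-1}\|\}.
\]

\begin{lemma}\label{lem:scales}
There is a constant $\kappa$, depending only on $N$, with the following property. Let $J\subseteq\{1,\ldots,n\}$, and let $Z$ be a set with $Z-Z\subseteq B_R$ all of whose differences have scale in $J$ or greater than $n$. Then $Z$ can be split into at most $\kappa^{|J|}$ parts $Z'$ with $Z'-Z'\subseteq N^nB_R$.
\end{lemma}

\begin{proof}
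Suppose that $Z$ has been split into parts whose differences have scale at least $j$, where $j\le n$. If $j\notin J$, these differences already have scale greater than $j$. If $j\in J$, the image of each part under $N^{-j}$ has diameter at most $R\|N^{-1}\|$, so it can be split into a bounded number $\kappa$ of sets of diameter less than $R$. Now induct on $j$.
\end{proof}

We will combine this with the standard estimate
\begin{equation}\label{eq:binomial}
\sum_{J\subseteq\{1,\ldots,n\},\ |J|\le\epsilon n}\kappa^{|J|}\le e^{h(\epsilon)n},\qquad\text{where } h(\epsilon)\to0\text{ as }\epsilon\to0 .
\end{equation}

Next, let $M$ be an automorphism of a lattice $\Gamma<\tot$ with $f(M)=0$ and characteristic polynomial $f^m$. We always give $\tot$ an inner product for which $M$ is normal, so that orthogonal complements of invariant subspaces are invariant. The image of $z\in\tot$ in $\T\coloneqq\tot/\Gamma$ is written $[z]$. As $M$ is hyperbolic, it is ergodic on $\T$, and $\Gamma$ meets its contracting and expanding subspaces trivially.

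Call a subspace $Q\le\tot$ \textbf{rational} if it is $M$-invariant and spanned by lattice vectors. The characteristic polynomial of $M|_Q$ is then $f^q$ for some $q\le m$, which we call the \textbf{rank} of $Q$. So a non-zero rational subspace involves every root of $f$, and a proper one contains no entire eigenspace. The identity component of a closed $M$-invariant subgroup of $\T$ is the image of a rational subspace.

Lastly, a closed subgroup $F$ of a Euclidean space with $NF=F$ is a subspace. Indeed, for $y\in F$ and large $j$, the point $N^jy$ lies in the identity component of $F$, hence so does $y$.

\subsection{The total space of a self-affine tiling}
Let $\Omega$ and $\sigma$ be as in Subsection \ref{sec:reduction}. After passing to a power, we may assume that $\sigma(t_1)$ contains a translate $t_1+a$ of the first prototile $t_1$. Let $c_1$ solve $Lc_1=c_1+a$. The \textbf{markers} of $T\in\Omega$ are the points of the Delone set
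\[
\Lambda(T)\coloneqq\{c_1+x\mid t_1+x\in T\},
\]
and $L\Lambda(T)\subseteq\Lambda(\sigma T)$. Put $\Xi\coloneqq\{T\mid0\in\Lambda(T)\}$. We may take $p(r)$ to be the number of patterns that elements of $\Xi$ show on $B_r$. Let $\nu$ be the probability measure on $\Xi$ given by patch frequencies. For small $\eta$, the restriction of $\mu$ to $\Xi-B_\eta\cong\Xi\times B_\eta$ is a multiple of $\nu\times\vol$.

Let $\Gamma_\vee$ be the group generated by $\Lambda(T)-\Lambda(T)$. It does not depend on $T$, and it is finitely generated by FLC. We have $L\Gamma_\vee\subseteq\Gamma_\vee$, with equality because $L^{-1}\in\Z[L]$. Let $\Gamma$ be an abstract copy of this group, let $\tot\coloneqq\Gamma\otimes\R$, and let $M$ be the map induced by $L$. The natural map $\tot\to\phy$ is onto, and by the rigidity theorem $\Gamma$ has rank at most $m\deg f$. So the characteristic polynomial of $M$ is $f^m$, and we obtain an invariant decomposition
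\[
\tot=\phy\oplus U\oplus\intl .
\]
Here $\intl$ is the contracting subspace, and $U$ belongs to the roots of $f$ outside the unit circle that are not eigenvalues of $L$. Thus $U=0$ if and only if $L$ is of Pisot type. Put $A\coloneqq M|_{\intl}$. We write the lift of $x\in\Gamma_\vee$ to $\Gamma$ as $\hat x=x+x^u+x^\star$. Joining two markers by a chain of nearby markers shows that
\begin{equation}\label{eq:lipschitz}
|\hat v|\le C|v|\quad\text{for all } v\in\Lambda(T)-\Lambda(T).
\end{equation}
Let $V\le\phy$ be the invariant subspace belonging to the eigenvalues of modulus $\lambda$. On it, $L$ is a similarity of ratio $\lambda$.

\subsection{Geometric realisation}
We now describe the map of \cite{BG14} in coordinates. Given $T\in\Omega$, choose markers $y_j\in\Lambda(\sigma^{-j}T)$, for $j\in\Z$, in a fixed ball about the origin. The vectors $y_j-Ly_{j+1}$ lie in a fixed finite subset of $\Gamma_\vee$. So for $x\in\Lambda(T)$ the limits
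\[
s(T,x)\coloneqq\lim_{j\to+\infty}(x-L^jy_j)^\star,\qquad u(T,x)\coloneqq\lim_{j\to-\infty}(x-L^jy_j)^u
\]
converge uniformly. They are independent of the choices and continuous in $(T,x)$. From the definitions,
\[
s(T,x)-s(T,x')=(x-x')^\star,\qquad s(\sigma T,Lx)=Ms(T,x),
\]
and the corresponding identities hold for $u$. Also $s(T-y,x-y)=s(T,x)$, so $s$ is bounded, by compactness of $\Xi$. For $T\in\Xi$ we write $s(T)\coloneqq s(T,0)$. The formula
\[
\beta(T)\coloneqq[x+u(T,x)+s(T,x)]
\]
does not depend on $x\in\Lambda(T)$. It defines a continuous map $\beta\colon\Omega\to\T$ with $\beta\circ\sigma=M\circ\beta$.

\begin{lemma}\label{lem:cylinders}
For each $R$ there is a $C$ such that, for all $z\in\intl$ and $n\ge0$,
\[
\nu\{T\in\Xi\mid s(T)\in z+A^nB_R\}\le CD^{-n}.
\]
Moreover, the fibres of $s\colon\Xi\to\intl$ have bounded cardinality, and \eqref{eq:upper} holds.
\end{lemma}

\begin{proof}
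Let $s(T)\in z+A^nB_R$ and take $y_0=0$. Then $y_n=-\sum_{0\le j<n}L^{j-n}(y_j-Ly_{j+1})$, so $y_n\in\Gamma_\vee$ and $y_n^u$ is bounded. Since
\[
s(T)=A^n\bigl(s(\sigma^{-n}T,y_n)-y_n^\star\bigr),
\]
the point $y_n^\star$ is within a bounded distance of $-A^{-n}z$. So the lattice point $\hat y_n$ has a bounded number of possible values. For a given $y$, the set of $T\in\Xi$ with $y\in\Lambda(\sigma^{-n}T)$ has measure at most $D^{-n}$, because this is the ratio of the densities of $L^n\Lambda(\sigma^{-n}T)$ and $\Lambda(T)$. This proves the inequality.

The pattern of $T$ on $L^nB_1\supseteq B_{\lambda^n}$ is determined by $y_n$ and by a patch of $\sigma^{-n}T$ of bounded radius about $y_n$, for which there are finitely many possibilities. So a fibre of $s$ shows boundedly many patterns on $B_{\lambda^n}$, uniformly in $n$, and has bounded cardinality. For arbitrary $T\in\Xi$, once that patch is given, the origin is one of the $O(D^n)$ markers of its $n$-fold substitute. Hence $p(\lambda^n)\le CD^n$.
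\end{proof}

\subsection{Coincidence}
Call $T,T'\in\Omega$ \textbf{aligned} if $\Lambda(T)-\Lambda(T')\subseteq\Gamma_\vee$. Their \textbf{shift} is then
\[
\delta(T,T')\coloneqq s(T,x)-s(T',x')-(x-x')^\star\in\intl,
\]
for any markers $x$ of $T$ and $x'$ of $T'$. The shift is additive, it is unchanged when both tilings are translated together, and $\delta(\sigma^jT,\sigma^jT')=A^j\delta(T,T')$ for all $j\in\Z$.

\begin{definition}
The \textbf{coincidence set} $\Coin(T,T')$ consists of those $y\in\phy$ such that $\sigma^jT$ and $\sigma^jT'$ agree on $\{L^jy\}$ for some, and hence all large, $j\ge0$. The \textbf{essential set} $\Ess(T,T')$ is the complement of its closure.
\end{definition}

Both sets are open. Their intersections with an open set depend only on the tiles of $T$ and $T'$ that meet it. Applying $\sigma^j$ to both tilings, for $j\in\Z$, applies $L^j$ to both sets. If $0\in\Coin(T,T')$, then the two tilings are aligned and we may use the same $y_j$ for both as $j\to-\infty$. This gives $u(T,x)-u(T',x')=(x-x')^u$. Therefore
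\begin{equation}\label{eq:shift}
\beta(T-y)-\beta(T'-y)=[\delta(T,T')]\quad\text{for all } y\in\Coin(T,T').
\end{equation}

\section{Complexity in the non-Pisot case}\label{sec:nonpisot}

We first show that a typical tiling displays all of its patches along $V$. The argument plays a count of scales against the separation of algebraic numbers. This idea is familiar from the dimension theory of self-similar measures; compare \cite{Hoc14}.

\begin{proposition}\label{prop:dense}
For $\mu$-almost every $T$, the orbit $T+V$ is dense in $\Omega$.
\end{proposition}

\begin{proof}
Let $\phi(T)$ be the closure of $T+V$. This defines a Borel map into the space of compact subsets of $\Omega$. The stabiliser $F(T)\le\phy$ of $\phi(T)$ is a closed subgroup containing $V$, with $F(T+y)=F(T)$ and $F(\sigma T)=LF(T)$. By ergodicity it is almost everywhere equal to one subgroup $F=LF$, which is a subspace. If $F=\phy$ we are done, by minimality. Suppose not, and let $P$ be the orthogonal projection of $\phy$ onto $F^\perp$. Choose $R$ so that every translate of $B_{R/2}$ contains a marker. We use scales on $F^\perp$, with $N=L^{-1}$ and this $R$. Fix an integer $b$ with $\lambda^b>\|L\|^{\dim\tot}$, and let $\epsilon>0$.

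\emph{Step 1: forbidden offsets.} By Lusin's theorem there is a compact set $\Omega_\epsilon$, of measure at least $1-\epsilon$, on which $\phi$ is continuous and $F(T)=F$. There is a $j_0$ such that
\begin{equation}\label{eq:forbidden}
\text{if } T_1,T_2\in\Omega_\epsilon,\ T_2\in T_1+F\text{ and } e\in\ann,\text{ then } T_2\text{ and } T_1-e\text{ do not agree on } B_{\lambda^{j_0}}.
\end{equation}
Otherwise a limit would give $T_1,T_2\in\Omega_\epsilon$ and $e\in\ann$ with $\phi(T_1)=\phi(T_2)$ and $T_2=T_1-e$. Then $e\in F$, which is false.

\emph{Step 2: the markers near $F$ form few clusters.} Let $n$ be large, and put
\[
J(T)\coloneqq\{1\le j\le bn\mid\sigma^jT\notin\Omega_\epsilon\},\qquad F_n\coloneqq F\cap L^nB_1 .
\]
The mean of $|J(T)|$ is at most $\epsilon bn$. By Markov's inequality and Fubini's theorem, there is a $T$ for which
\[
Y\coloneqq\{y\in F_n\mid|J(T-y)|\le2\epsilon bn\}
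\]
has at least half the volume of $F_n$. For $y\in Y$ choose, measurably, a marker $x(y)$ of $T$ in $y+B_{R/2}$. Give $y$ a label with three entries: the pattern of $T-x(y)$ on $B_{R+1}$, the set $J(T-y)$, and the vector $(\Id-P)(y-x(y))\in F$.

Let $y$ and $y'$ have the same label, with second entry $J$, and put $e=P(x(y)-x(y'))$. Then $e=(y'-x(y'))-(y-x(y))$, so $T-y'$ agrees with $T-y-e$ on $B_1$. If $e$ has scale $j$, then $\sigma^j(T-y')$ agrees with $\sigma^j(T-y)-L^je$ on $B_{\lambda^j}$, and $L^je\in\ann$. By \eqref{eq:forbidden}, either $j<j_0$, or $j\in J$, or $j>bn$. By Lemma \ref{lem:scales}, the markers $x(y)$ belonging to this label fall into at most $\kappa^{|J|+j_0}$ clusters, in each of which $|P(x-x')|\le R\lambda^{-bn}$.

\emph{Step 3: clusters are small.} Let $v$ run over the differences within a cluster. We claim that the lifts $\hat v$ lie in a proper rational subspace $Q$. If not, there is a basis of $\tot$ among the lattice vectors $M^i\hat v$ with $0\le i<\deg f$. By \eqref{eq:lipschitz} these vectors have length at most $C\|L\|^n$, and they lie within $C\lambda^{-bn}$ of the proper subspace $F\oplus U\oplus\intl$. So the determinant of this basis is at most $C\|L\|^{n\dim\tot}\lambda^{-bn}$. For large $n$ this is smaller than the covolume of $\Gamma$, which proves the claim.

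Since $Q$ is invariant and does not contain $V$, some unit vector $\omega\in V$ is orthogonal to $Q$. Thus $\langle\omega,x\rangle$ is constant on the cluster. The unit balls of $F$ about the points $(\Id-P)x$ have bounded overlap, and they lie in a slab of width $2$, normal to $\omega$, inside $F\cap L^nB_{R+2}$. The image of this slab under $L^{-n}$ has width $2\lambda^{-n}$. So the cluster has at most $C\lambda^{-n}\vol(F_n)$ elements.

\emph{Step 4: conclusion.} A point $y\in Y$ is the sum of $(\Id-P)x(y)$ and the third entry of its label, which lies in $F\cap B_R$. Integrate over the third entry and sum over the other two. By \eqref{eq:binomial},
\[
\tfrac12\vol(F_n)\le\vol(Y)\le C\kappa^{j_0}e^{h(2\epsilon)bn}\lambda^{-n}\vol(F_n).
\]
If $\epsilon$ is chosen with $bh(2\epsilon)<\log\lambda$, this fails for large $n$.
\end{proof}

\begin{lemma}\label{lem:noperiod}
Suppose that $U\neq0$. Then there is no non-zero $\delta\in\intl$ with $\beta(\Omega)-[\delta]\subseteq\beta(\Omega)$.
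\end{lemma}

\begin{proof}
The translations that map $\beta(\Omega)$ into itself form a closed subsemigroup of $\T$, hence a closed subgroup, and it is $M$-invariant. If it contains $-[\delta]$ with $\delta\ne0$, it contains the distinct points $[A^j\delta]$. It then contains the image of a non-zero rational subspace, and any such subspace meets $U$ non-trivially. So $\beta(\Omega)\cap[z+U]$ is uncountable for some $z\in\tot$.

On the other hand, let $\beta(T)\in[z+U]$ and $x\in\Lambda(T)$. Then $x=z_\vee+\gamma_\vee$ and $s(T-x)=z_<+\gamma_<$ for some $\gamma\in\Gamma$. By Lemma \ref{lem:cylinders}, only countably many $T$ have this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complexity}(a)]
In view of \eqref{eq:upper}, only the lower bound is needed. We use scales on $\intl$, with $N=A$ and $R>\diam s(\Xi)$. Let $\Omega_\ell$ be the set of $T$ with the following property: for every $\delta\in\ann$ there is a $y\in V\cap B_\ell$ with $\beta(T-y)-[\delta]\notin\beta(\Omega)$. By Lemma \ref{lem:noperiod} and compactness of $\ann$, a tiling with dense $V$-orbit lies in some $\Omega_\ell$. So $\mu(\Omega_\ell)\to1$ as $\ell\to\infty$, by Proposition \ref{prop:dense}.

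Fix a small $\eta$ and put $\theta\coloneqq\mu(\Xi-B_\eta)$. Given $\epsilon>0$, choose $\ell$ with $\mu(\Omega_\ell)\ge1-\epsilon\theta/2$. For $n\ge1$ let
\[
J(T)\coloneqq\{1\le j\le n\mid\sigma^{-j}T\notin\Omega_\ell\}.
\]
The set where $|J(T)|>\epsilon n$ has $\mu$-measure at most $\theta/2$. So there is a $t\in B_\eta$ for which $Z\coloneqq\{T\in\Xi\mid|J(T-t)|\le\epsilon n\}$ has $\nu(Z)\ge1/2$.

Let $r=\ell\lambda^n+\eta$. Suppose that $T,T'\in Z$ agree on $B_r$ and that $J(T-t)=J(T'-t)=J$. Their shift is $\delta=s(T)-s(T')$. For $j\le n$, the tilings $\sigma^{-j}(T-t)$ and $\sigma^{-j}(T'-t)$ have shift $A^{-j}\delta$, and their coincidence set contains $V\cap B_\ell$. By \eqref{eq:shift},
\[
\beta\bigl(\sigma^{-j}(T-t)-y\bigr)-[A^{-j}\delta]\in\beta(\Omega)\quad\text{for all } y\in V\cap B_\ell .
\]
If $j\notin J$, it follows that $A^{-j}\delta\notin\ann$. So the scale of $\delta$ lies in $J$ or exceeds $n$. By Lemmas \ref{lem:scales} and \ref{lem:cylinders}, the elements of $Z$ with a given pattern on $B_r$ and a given set $J$ have measure at most $C\kappa^{|J|}D^{-n}$. Summing, we get
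\[
\tfrac12\le C\,p(\ell\lambda^n+\eta)\,e^{h(\epsilon)n}D^{-n}.
\]
As $p$ is monotone, $\liminf\log p(r)/\log r\ge\alpha-h(\epsilon)/\log\lambda$. Now let $\epsilon\to0$.
\end{proof}

\section{Complexity in the Pisot case}\label{sec:pisot}

In this section $U=0$, so that $\beta(T-y)=\beta(T)-[y]$. No proper rational subspace contains $V$, so $[V]$ is dense in $\T$. Hence $\beta$ is onto, and $\cS=(\tot,\phy,\intl,\Gamma)$ is a scheme. Two tilings are aligned with shift $\delta\in\intl$ exactly when $\beta(T)-\beta(T')=[\delta]$. For $z\in\intl$,
\begin{equation}\label{eq:overz}
\beta(T)=[z]\quad\Longrightarrow\quad\Lambda(T)\subseteq\Gamma_\vee\ \text{ and }\ s(T,x)=z+x^\star\text{ for all } x\in\Lambda(T).
\end{equation}
The fibres of $\beta$ have bounded cardinality. Indeed, for a marker $x$ near the origin, $x+s(T,x)$ lies in a bounded part of a given coset of $\Gamma$, and Lemma \ref{lem:cylinders} applies.

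\subsection{Shifts that preserve coincidence}

\begin{lemma}\label{lem:closed}
Let $(T_i,T_i')$ be aligned pairs with bounded shifts that converge to $(T,T')$. Then $T$ and $T'$ are aligned, with shift $\lim\delta(T_i,T_i')$. Suppose that $t_i\to0$ and that $T_i-t_i$ agrees with $T$ on balls of radius tending to infinity. Then the same holds for $T_i'-t_i$ and $T'$. In particular, each point of $\Ess(T,T')$ lies in $\Ess(T_i,T_i')$ for large $i$, and likewise for $\Coin$.
\end{lemma}

\begin{proof}
Choose $t_i'\to0$ so that $T_i'-t_i'$ agrees with $T'$ on growing balls, and take markers $x$ of $T$ and $x'$ of $T'$. For large $i$, the vectors $v_i=(x+t_i)-(x'+t_i')$ lie in $\Gamma_\vee$, and both $v_i$ and $v_i^\star$ are bounded. So they take finitely many values, and eventually $v_i=x-x'$, that is, $t_i=t_i'$. The other statements follow from the continuity of $s$ and the locality of the two open sets.
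\end{proof}

Write $T\approx T'$ if $\Ess(T,T')=\emptyset$, that is, if $\Coin(T,T')$ is dense. Two dense open sets have dense intersection. So $\approx$ is an equivalence relation, and
\begin{equation}\label{eq:replace}
\Ess(T_1,T_1')=\Ess(T_2,T_2')\quad\text{whenever } T_1\approx T_2\text{ and } T_1'\approx T_2'.
\end{equation}
Define
\[
G\coloneqq\{\delta(T,T')\mid T\approx T'\}\subseteq\intl .
\]
For $\delta\in G$, the equivalent pairs with shift $\delta$ form a closed, translation invariant set, by Lemma \ref{lem:closed}. By minimality, \emph{every} $T\in\Omega$ is therefore the first member of such a pair. It follows that $G$ is a group. It is closed, by Lemma \ref{lem:closed}, and $AG=G$. So $G$ is a subspace. The closure of $[G]$ in $\T$ is the image of a rational subspace $Q\supseteq G$, whose rank we denote by $q$.

\begin{lemma}\label{lem:line}
For each $R$ there is an $\ell$ with the following property. If $T$ and $T'$ are aligned, have shift $\delta\in B_R$ and agree on $B_{\ell\lambda^n}$, then $\delta\in G+A^nB_R$.
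\end{lemma}

\begin{proof}
We first show that an aligned pair whose essential set misses $V$ has its shift $\delta$ in $G$. The set $\Omega_\delta$ of all pairs with shift $\delta$ is compact and translation invariant. The map $(T,T')\mapsto\beta(T)$ has finite fibres on it, and it sends each $V$-minimal subset onto $\T$. So $\Omega_\delta$ has only finitely many $V$-minimal subsets. They are permuted by $\phy$, which has no proper subgroup of finite index, so each of them is $\phy$-invariant. The pairs in $\Omega_\delta$ whose essential set misses $V$ form a non-empty $V$-invariant set, which is closed by Lemma \ref{lem:closed}. It contains a $V$-minimal subset. As that subset is $\phy$-invariant, its pairs have empty essential set. Thus $\delta\in G$.

Now use scales on $G^\perp\le\intl$, with $N=A$. There is an $\ell$ such that the essential set of every pair with shift in $G+\ann$ meets $V\cap B_\ell$. If not, take counterexamples with $\ell\to\infty$. By \eqref{eq:replace}, we may replace the second tiling of each by an equivalent one so that the shift lies in $\ann$. By Lemma \ref{lem:closed}, a limit pair has shift in $\ann$ and essential set missing $V$. This contradicts the first paragraph.

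Let $T$ and $T'$ be as in the statement and let $j\le n$. The coincidence set of $\sigma^{-j}T$ and $\sigma^{-j}T'$ contains $V\cap B_\ell$, so $A^{-j}\delta\notin G+\ann$. Hence the component of $\delta$ in $G^\perp$ has scale greater than $n$.
\end{proof}

\subsection{A lower bound in terms of the rank}

\begin{proposition}\label{prop:lower}
We have $p(r)\ge cr^{d+(\alpha-d)(m-q)/m}$ for all $r\ge1$.
\end{proposition}

\begin{proof}
Let $W_1\coloneqq s(\Xi)$. This compact set has positive measure, because $W_1+\Gamma_<=\intl$ by \eqref{eq:overz}. Let $R_1$ exceed the covering radius of the lattice $\Gamma\cap Q$ in $Q$, let $R>\diam W_1+2R_1$, and take $\ell$ from Lemma \ref{lem:line}. It is enough to consider $r=\ell\lambda^n$.

Let $H$ be the orthogonal complement of $Q\cap\intl$ in $\intl$. Then $|\det A|_H|=D^{-(m-q)/m}$. So the projection of $W_1$ to $H$ contains at least $cD^{n(m-q)/m}$ points, no two of which differ by an element of $A^nB_R$. Fix a linear functional $\omega$ on $\intl$ that is injective on $\Gamma_<$. Above each of these points choose $w\in W_1$ with $\omega(w)$ maximal, and choose $T_w\in\Xi$ with $s(T_w)=w$. By \eqref{eq:overz}, the origin is the unique point at which $\omega(x^\star)$ is maximal on $\Lambda(T_w)\cap(\Gamma\cap Q)_\vee$.

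Consider the tilings $T_w-\gamma_\vee$, where $\gamma\in\Gamma\cap Q$, $|\gamma_\vee|<r/2$ and $|\gamma_<|\le R_1$. There are at least $cr^{dq/m}$ such $\gamma$, since $Q\cap\phy$ has dimension $dq/m$. Note that $\beta(T_w-\gamma_\vee)=[w+\gamma_<]$. If two of these tilings agree on $B_r$, then they have the same $w$, by Lemma \ref{lem:line}. They also have the same $\gamma$ once $r$ is large, because $-\gamma_\vee$ is the marker in $B_{r/2}\cap(\Gamma\cap Q)_\vee$ at which $\omega(x^\star)$ is maximal.

We have found $cr^{dq/m+\alpha(m-q)/m}$ tilings with distinct patterns on $B_r$. They lie over a fixed bounded subset of $\intl$. So by \eqref{eq:overz} their markers nearest to the origin lie in a fixed finite set, and the number of their patterns is at most $Cp(r+C)$.
\end{proof}

If $q<m$, this gives the second alternative of Theorem \ref{thm:complexity}(b). The next result completes the proof of that theorem. Its last two steps are a version of the usual passage from overlap coincidence to a window; compare \cite{LAL20}.

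\subsection{Construction of a window}

\begin{proposition}
If $q=m$, then $\Omega$ is MLD to $\Omega(\cS,W)$ for a window $W$ whose boundary has measure zero.
\end{proposition}

\begin{proof}
\emph{Step 1: all aligned pairs are equivalent.} Fix $v\in\Lambda(T)-\Lambda(T)$, recalling that this set does not depend on $T$, and put $E(T)\coloneqq\Ess(T,T-v)$. By \eqref{eq:replace}, $E$ is constant on each equivalence class. It takes the same value on the closure of the class. Indeed, let $T'$ be a limit of tilings equivalent to $T$. Lemma \ref{lem:closed} shows that $E(T')\subseteq E(T)$ and that $\Coin(T',T'-v)$ misses $E(T)$. As $E(T)$ is open, the latter gives $E(T)\subseteq E(T')$.

Since $[G]$ is dense in $\T$, the closure of every class meets the finite set $\beta^{-1}([0])$. So $E$ takes only finitely many values. Translations permute these values, so each is translation invariant, and is either $\emptyset$ or $\phy$. But $T$ and $T-v$ have a tile in common. Hence $T\approx T-v$ for all $T$. By transitivity this holds for all $v\in\Gamma_\vee$.

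Now let $T$ and $T'$ be aligned and let $x'\in\Lambda(T')$. By repetitivity, $T'$ is a limit of tilings $T-(x_i-x')$ with $x_i\in\Lambda(T)$. These are equivalent to $T$, with bounded shifts. So $T\approx T'$ by Lemma \ref{lem:closed}.

\emph{Step 2: almost every fibre of $\beta$ is a single tiling.} Let $Y\subseteq\T$ be the set of points whose fibre contains two tilings that do not agree on $\{0\}$. It is closed, by Lemma \ref{lem:closed}, and $M^{-1}Y\subseteq Y$. So $Y_\infty\coloneqq\bigcap_{j\ge0}M^{-j}Y$ is closed and $M$-invariant, and has the same Haar measure as $Y$. By Step 1, the finitely many coincidence sets of pairs in the fibre over a point $\xi$ have a common point $y$, and then $\xi-[y]\notin Y_\infty$. So $Y_\infty\ne\T$, and by ergodicity $Y$ has measure zero.

Two distinct tilings disagree at every point of some open set. So the points with non-trivial fibre are covered by countably many translates of $Y$. They form a $\phy$-invariant null set. Hence $\beta^{-1}([z])$ is a single tiling for almost every $z\in\intl$.

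\emph{Step 3: the window.} By primitivity, and since $L\Gamma_\vee=\Gamma_\vee$, the vector between any two tiles of equal type lies in $\Gamma_\vee$. So for each prototile $t_i$ there is a vector $c_i$ such that
\[
\Lambda_i(T)\coloneqq\{c_i+x\mid t_i+x\in T\}\subseteq\Lambda(T)+\Gamma_\vee\quad\text{for all } T\in\Omega.
\]
The multiset $(\Lambda_i(T))$ is MLD to $T$. Extend $s(T,\cdot)$ to $\Lambda(T)+\Gamma_\vee$ by $s(T,x+v)=s(T,x)+v^\star$, and let $W_i$ be the compact set $\{s(T,x)\mid T\in\Omega,\ x\in\Lambda_i(T)\}$. For $z\in\intl$, the definition of $\beta$ gives
\[
\{x\in\Gamma_\vee\mid z+x^\star\in W_i\}=\bigcup_{\beta(T)=[z]}\Lambda_i(T).
\]
Suppose that $\beta^{-1}([z])=\{T\}$. By Lemma \ref{lem:closed}, if $z'$ is close enough to $z$ then all tilings over $[z']$ agree with $T$ on any prescribed ball. So $z+\Gamma_<$ misses $\partial W_i$. By Step 2, $\partial W_i$ has measure zero. The points of $z+\Lambda_i(T)^\star$ are interior to $W_i$, and they are dense in it by repetitivity. Thus $W=(W_i)$ is a window, and $(\Lambda_i(T))$ is one of its cut and project sets.
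\end{proof}

\section{Low complexity forces a polytopal window}\label{sec:windows}

We now prove Theorem \ref{thm:windows}. Take $M=L\oplus A$ from Theorem \ref{thm:HKW}. Since $\Gamma\cong\Gamma_\vee$, we have $f(M)=0$, and the characteristic polynomial of $M$ is $f^m$. As $\Id-A$ is invertible, we may translate $W$ so that $W$ and $A(W)$ are constructable from each other.

Let $\chi\coloneqq(\mathbf 1_{W_i})_i$, a vector-valued function on $\intl$, and let $\ns\coloneqq\intl\setminus(\partial W+\Gamma_<)$. Note that $\partial W$ is exactly the set of points near which $\chi$ is not almost everywhere constant. Constructability gives $A\ns=\ns$, and a finite set $F\subset\Gamma$ such that, for $z\in\ns$,
\begin{equation}\label{eq:determined}
\begin{aligned}
\chi(Az)&\text{ is a function of }(\chi(z+\gamma_<))_{\gamma\in F},\\
\chi(z)&\text{ is a function of }(\chi(Az+\gamma_<))_{\gamma\in F}.
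\end{aligned}
\end{equation}
The first line implies that $A^{-1}\partial W\subseteq\partial W-F_<$. So, for a large closed ball $B\subset\phy$, the closed set $Y=[\partial W+B]\subseteq\T$ satisfies $M^{-1}Y\subseteq Y$. It misses $[\ns]$, which is non-empty by Baire's theorem. By ergodicity $Y$ has measure zero, and so $\ns$ has full measure.

\subsection{Magnifying the window}
For $k\ge0$ and $a\in\Gamma$ put
\[
\chi_{k,a}(z)\coloneqq\chi(A^kz+a_<),\qquad\Gamma_k(R)\coloneqq\{a\in\Gamma\mid|L^{-k}a_\vee|\le R\},\qquad r_k\coloneqq D^{k/d}.
\]

\begin{lemma}\label{lem:types}
\leavevmode
\begin{enumerate}
\item For each $R$ and each bounded $O\subset\intl$, the functions $\chi_{k,a}$ with $k\ge0$ and $a\in\Gamma_k(R)$ have only finitely many restrictions to $O\cap\ns$.
\item There is an $R_1$ such that, for each $k\ge0$ and $z\in\ns$, the value $\chi(z)$ is a function of the values $\chi_{k,a}(z)$ with $a\in\Gamma_k(R_1)$.
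\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_1\coloneqq(1-\lambda^{-1})^{-1}\max_{\gamma\in F}|\gamma_\vee|$. Iterating the first line of \eqref{eq:determined} shows that $\chi_{k,a}(z)$ is a function of the values $\chi(z+\gamma_<)$ with $\gamma\in M^{-k}a+\sum_{0\le i<k}M^{-i}F$. Such $\gamma$ have $|\gamma_\vee|\le R+R_1$, and only finitely many lattice points with this bound have $O+\gamma_<$ meeting the window. So all of our functions are constant on the parts of one finite partition of $O\cap\ns$, which proves (1). Iterating the second line proves (2), since $\sum_{0\le i<k}M^iF\subseteq\Gamma_k(R_1)$.
\end{proof}

The next lemma says that a round ball in $\phy$ reaches as finely into $\intl$ as a supertile of the same volume.

\begin{lemma}\label{lem:net}
For each $\eta>0$ there is a $C$ such that, for all $k\ge0$, every translate of $A^kB_\eta$ contains a point $\gamma_<$ with $\gamma\in\Gamma$ and $|\gamma_\vee|\le Cr_k$.
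\end{lemma}

\begin{proof}
Assign the number $r_k$ to each of the $d/m$ roots of $f$ outside the unit circle, and the number $|\zeta|^k$ to each root $\zeta$ inside it. These numbers have product $1$, and complex conjugate roots receive the same number. By Dirichlet's unit theorem for the order $\Z[x]/(f)$, there is a unit $g$ such that every $|g(\zeta)|$ is within a bounded factor of the number assigned to $\zeta$. Thus $g(M)\Gamma=\Gamma$, $\|g(L)\|\le C_0r_k$ and $\|A^{-k}g(A)\|\le C_0$, with $C_0$ independent of $k$.

Since $\Gamma_<$ is dense and $\T$ is compact, there is a ball $B\subset\phy$ such that the $\Gamma$-translates of $B\times B_{\eta/C_0}$ cover $\tot$. Now apply $g(M)$.
\end{proof}

\begin{lemma}\label{lem:diameter}
For each $R$ there is a $C$ with the following property. Let $z,z'\in\ns$ with $|z'-z|<R$, and suppose that $\chi(z+\gamma_<)=\chi(z'+\gamma_<)$ whenever $|\gamma_\vee|\le Cr_k$. Then $z'-z\in A^kB_R$.
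\end{lemma}

\begin{proof}
We use scales on $\intl$, with $N=A$. Let $\delta_0\in\ann$. Since $\chi$ has compact support, there is a $w$ with $w,w+\delta_0\in\ns$ and $\chi(w)\ne\chi(w+\delta_0)$. By Lemma \ref{lem:types}(1) there is an $\eta>0$ such that every $\chi_{j,a}$, with $j\ge0$ and $a\in\Gamma_j(R_1)$, is constant on $\ns\cap(w+B_{2\eta})$ and on $\ns\cap(w+\delta_0+B_{2\eta})$. By Lemma \ref{lem:types}(2), for each $j$ there is an $a$ for which the two constants differ. Cover $\ann$ by finitely many of the balls $\delta_0+B_\eta$, and take $C$ from Lemma \ref{lem:net} for the least of their radii.

Suppose that $\delta=z'-z$ has scale $j\le k$, so that $A^{-j}\delta$ lies in one of these balls. Take the corresponding $w$, $\eta$ and $a$. There is a $\gamma$ with $|\gamma_\vee|\le Cr_j$ and $z+\gamma_<=A^jw'+a_<$ for some $w'\in w+B_\eta$. Then
\[
\chi(z+\gamma_<)=\chi_{j,a}(w')\ne\chi_{j,a}(w'+A^{-j}\delta)=\chi(z'+\gamma_<),
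\]
contrary to assumption.
\end{proof}

\subsection{Local periods}
Choose $R_0$ so that the $\Gamma$-translates of $B_{R_0}\times B_1\subset\phy\times\intl$ cover $\tot$. Applying $M^k$ shows that, for every $k$, the sets $a_<+A^kB_1$ with $a\in\Gamma_k(R_0)$ cover $\intl$.

Consider the functions $\chi_{k,a}$, with $k\ge0$ and $a\in\Gamma_k(R_0+R_1)$, that are not almost everywhere constant on $B_1$. Let $\types$ be the set of their restrictions to $B_3$, taken modulo null sets. It is finite by Lemma \ref{lem:types}.

\begin{lemma}\label{lem:periods}
There is an $\eta\in(0,1)$, and for each $X\in\types$ a proper $A$-invariant subspace $\Pi_X<\intl$, with the following property. If $|h|<\eta$ and $X(z+h)=X(z)$ for almost all $z\in B_2$, then $h\in\Pi_X$.
\end{lemma}

\begin{proof}
Let $\Pi(X)$ be the subspace of directions in which the distributional derivative of $X$ vanishes on $B_2$. All sufficiently small $h$ as in the statement lie in $\Pi(X)$. Otherwise, take such vectors $h_i\to0$ whose components $h_i'$ orthogonal to $\Pi(X)$ are non-zero. On each compact subset of $B_2$ we have $X(\cdot+h_i')=X$ for large $i$. So any limit point of $h_i'/|h_i'|$ lies in $\Pi(X)$, which is absurd. As $\types$ is finite, it remains to place each $\Pi(X)$ in a proper invariant subspace.

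For $w\in\partial W$, let $\Pi_w$ be the subspace of directions in which the derivative of $\chi$ vanishes near $w$. It is proper. For each $k$ choose $a\in\Gamma_k(R_0)$ with $w\in a_<+A^kB_1$. The neighbourhoods $a_<+A^kB_2$ shrink to $w$, so $\Pi(\chi_{k,a})=A^{-k}\Pi_w$ for large $k$. Since $\types$ is finite, some power $A^i$ with $i\ge1$ preserves $\Pi_w$. By Definition \ref{def:admissible}(3), $A$ is a polynomial in $A^i$. So $A\Pi_w=\Pi_w$.

Given $X=\chi_{k,a}\in\types$, choose $w\in\partial W\cap(a_<+A^kB_1)$. Then $\Pi(X)\subseteq A^{-k}\Pi_w=\Pi_w$, and we may take $\Pi_X=\Pi_w$.
\end{proof}

Let $\zeta$ be an eigenvalue of $L$ of greatest modulus. Anisotropy enters the proof only through the inequality
\begin{equation}\label{eq:anisotropy}
|\zeta|>D^{1/d}.
\end{equation}
View $\Gamma\otimes\Q$ as a vector space over $\Q(\zeta)$, with $\zeta$ acting as $M$. For $X\in\types$, the lattice points $\gamma$ with $\gamma_<\in\Pi_X$ span a proper $\Q(\zeta)$-subspace. Choose a non-zero $\Q(\zeta)$-linear functional $\psi_X$ that vanishes on it. Its real linear extension $\tot\to\C$ satisfies $\psi_X\circ M=\zeta\psi_X$, so it vanishes on $\intl$. Hence
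\begin{equation}\label{eq:functional}
|\psi_X(\gamma)|\le C|\gamma_\vee|\quad\text{for all }\gamma\in\Gamma .
\end{equation}
The lattice points in the kernel of $\psi_X$ span a rational subspace of rank $m-1$. Let $H_X$ be its intersection with $\intl$. The codimension of $H_X$ in $\intl$ is the number of roots of $f$ inside the unit circle.

\subsection{Proof of Theorem \ref{thm:windows}}
Take $\eta$ from Lemma \ref{lem:periods}. Let $C_1$ be large enough for Lemma \ref{lem:net} with radius $\eta/2$, and for Lemma \ref{lem:diameter} with $R=8$.

\emph{Step 1: a cell in which the window has few traces.} Divide $\ns\cap B_4$ into classes according to the values of $\chi(z+\gamma_<)$ for $|\gamma_\vee|\le C_1r_k$. These values describe a cut and project set on a ball about the origin, and its point nearest to the origin lies in a fixed finite set. So there are at most $Cp(C_1r_k+C)$ classes. By hypothesis, this is at most $CD^k$ for all $k$ in some infinite set $\mathcal K$.

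Let $k\in\mathcal K$. By Lemma \ref{lem:diameter}, each class lies in a translate of $A^kB_8$. So it meets the cell $z_0+A^kB_3$ only for $z_0$ in a set of measure at most $CD^{-k}$. Averaging over $z_0\in B_1$, we find a cell that meets a bounded number of classes. Fix such a $z_0$, and define the \textbf{traces}
\[
g_\gamma\colon z\mapsto\chi(z_0+A^kz+\gamma_<),\qquad z\in B_3,\quad|\gamma_\vee|\le C_1r_k .
\]
They are all constant on the parts of one partition of bounded size. So, modulo null sets, the number of distinct traces is bounded independently of $k\in\mathcal K$.

\emph{Step 2: every piece of the boundary leaves a trace.} Fix $n\ge0$, and let $S_n$ be the finite set of $a\in\Gamma_n(R_0)$ for which $a_<+A^nB_1$ meets $\partial W$. These sets cover $\partial W$ and lie in $O\coloneqq\partial W+B_2$. Let $k=n+j\in\mathcal K$, with $j\ge0$. By Lemma \ref{lem:types}(1), there is a set $F_j\subseteq\Gamma_j(R_1)$, of size bounded independently of $j$, such that the functions $\chi_{j,e}$ with $e\in F_j$ represent all restrictions to $O\cap\ns$ of those with $e\in\Gamma_j(R_1)$.

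Let $a\in S_n$. By Lemma \ref{lem:types}(2), there is an $e\in F_j$ such that $\chi_{j,e}$ is not almost everywhere constant on $a_<+A^nB_1$. Put $b\coloneqq M^ja+e\in\Gamma_k(R_0+R_1)$. Since $\chi_{j,e}(A^nz+a_<)=\chi_{k,b}(z)$, the function $\chi_{k,b}$ defines an element $X\in\types$. By Lemma \ref{lem:net}, there is a $\gamma$ with $|\gamma_\vee|\le C_1r_k$ and
\[
h\coloneqq A^{-k}(z_0+\gamma_<-b_<)\in B_{\eta/2}.
\]
Then $g_\gamma(z)=X(z+h)$ wherever both sides are defined. Give $a$ the label $(e,X,g_\gamma)$. The number of labels is at most a constant $C_2$ that depends on neither $n$ nor $k$.

\emph{Step 3: pieces with equal labels are lined up.} Suppose that $a,a'\in S_n$ have the same label, and let $\gamma',h'$ be the data attached to $a'$. Then $X(z+h-h')=X(z)$ for almost all $z\in B_2$. By Lemma \ref{lem:periods}, $h-h'\in\Pi_X$. As $\Pi_X$ is invariant,
\[
\bigl(\gamma-\gamma'-M^j(a-a')\bigr)_<=A^k(h-h')\in\Pi_X .
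\]
So $\psi_X$ vanishes on this lattice vector, and \eqref{eq:functional} gives
\[
|\zeta|^j\,|\psi_X(a-a')|=|\psi_X(\gamma-\gamma')|\le CD^{(n+j)/d}.
\]
For our fixed $n$, the numbers $\psi_X(a-a')$ range over a finite set. By \eqref{eq:anisotropy}, we may therefore choose $k\in\mathcal K$ so large that the last inequality forces $\psi_X(a-a')=0$. Then $a_<-a'_<\in H_X$.

\emph{Step 4: conclusion.} We have shown that, for every $n$, the set $\partial W$ lies within distance $\|A\|^n$ of a union of at most $C_2$ translates of the subspaces $H_X$, each of which meets $O$. Passing to a subsequence as $n\to\infty$, we see that $\partial W$ is contained in at most $C_2$ such translates. The complement of finitely many affine subspaces of codimension at least two is connected and dense, whereas $\partial W_1$ separates the interior of $W_1$ from its exterior. So the $H_X$ are hyperplanes. Hence $f$ has exactly one root inside the unit circle, and $W$ is polytopal. \qed

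\end{document}
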